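\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bff}{\boldsymbol f}
\newcommand{\bF}{\boldsymbol F}
\newcommand{\be}{\boldsymbol e}
\newcommand{\Lp}{\boldsymbol\Delta_p}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Cr}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Unique continuation for the vectorial $p$-Laplacian]{Unique continuation for the vectorial $p$-Laplacian with a nonvanishing source}
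\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for $p>3/2$ and in every dimension, two solutions to the system
$$-\operatorname{\bf div}(|D\bu|^{p-2}D\bu)=\bff(x,\bu)$$
that agree on an open set agree everywhere, provided that the source does not vanish at critical points. The main step is a regularity theorem for the part of the critical set that disconnects the domain. We also show that strong unique continuation fails for such systems for every $p\ne2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{sys}
-\Lp\bu=-\operatorname{\bf div}(|D\bu|^{p-2}D\bu)=\bff(x,\bu)\quad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is open and connected, $n\geq2$, the unknown $\bu$ takes values in $\R^N$ with $N\ge2$, and $\bff\in C^2(\Omega\times\R^N;\R^N)$. By a solution we mean a locally bounded weak solution. Solutions are of class $C^1$, and the system is uniformly elliptic away from the critical set
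$$\Cr_{\bu}=\{x\in\Omega: D\bu(x)=0\}.$$

Sciunzi, Spadaro and Vuono \cite{SSV} proved weighted second order estimates for $\bff=\bff(x)$. They deduced that, if $p>3/2$ and some component of $\bff$ locally has a strict sign, then $|D\bu|^{-s}$ is integrable for all $s<p-1$. Estimates of this kind originate in the scalar work of Damascelli and Sciunzi \cite{DS}, where they serve to carry information across the critical set by means of comparison principles. Such principles are not available for systems. It is therefore natural to ask whether a solution is determined by its values on one side of its critical set. We prove that it is, in the same range of $p$ and under a weaker condition on the source.

\begin{theorem}\label{main}
Let $p>\frac32$ and let $\bu,\bv$ be solutions to \eqref{sys}. Assume that
\begin{equation}\label{nv}
\bff(x,\bu(x))\neq0\qquad\text{for every }x\in\Cr_{\bu}.
\end{equation}
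If $\bu=\bv$ in a nonempty open set, then $\bu=\bv$ in $\Omega$.
\end{theorem}

\begin{remark}
No boundary condition is imposed, and the critical set may disconnect $\Omega$. This happens for $\bu=|x_1|^{p/(p-1)}\be$, $\be\in\R^N$, whose $p$-Laplacian is constant. Condition \eqref{nv} cannot be dropped. For $p>2$, $m=p/(p-2)$ and a suitable $\be\ne0$, both $|x_1|^m\be$ and $|x_1|^{m-1}x_1\be$ solve $\Lp\bu=\bu$, and the source vanishes only on a hyperplane.
\end{remark}

Taking $\bv=S^{-1}\bu\circ T$ shows that local symmetries are global.

\begin{corollary}
Let $p$ and $\bu$ be as in Theorem \ref{main}. Let $T$ be an isometry with $T\Omega=\Omega$, and let $S\in O(N)$ satisfy $\bff(Tx,S\bs)=S\bff(x,\bs)$. If $\bu\circ T=S\bu$ in a nonempty open set, then the same holds in $\Omega$. In particular, if $\bff=\bff(x)$ and $f^N\equiv0$, the component $u^N$ cannot vanish in a nonempty open set unless it vanishes identically.
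\end{corollary}

Theorem \ref{main} rests on a description of the critical set. Set $A=|D\bu|^{p-2}D\bu$ and $\bF=-\bff(\cdot,\bu)$. We call $x_0\in\Cr_{\bu}$ \emph{regular} if near $x_0$ the set $\Cr_{\bu}$ is a $C^1$ hypersurface, with unit normal $e(y)$, and
\begin{equation}\label{asym}
r^{-1}A(y+rx)\to (x\cdot e(y))\,\bF(y)\otimes e(y)\qquad\text{as }r\to0,
\end{equation}
locally uniformly in $x\in\R^n$ and uniformly for $y\in\Cr_{\bu}$ near $x_0$.

\begin{theorem}\label{structure}
Let $p>\frac32$ and let $\bu$ be a solution to \eqref{sys} satisfying \eqref{nv}.
\begin{enumerate}[label=(\roman*)]
\item For every compact $K\subset\Omega$ we have $\Hn(\Cr_{\bu}\cap K)<\infty$, and $|K\cap\{|D\bu|^{p-1}<s\}|\le Cs$ for all $s>0$, with $C=C(\bu,K)$.
\item Every union $G$ of components of $\Omega\setminus\Cr_{\bu}$ has locally finite perimeter in $\Omega$, and $\Hn$-almost every point of its reduced boundary $\partial^*G$ is regular.
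\item The critical points that are not regular do not disconnect $\Omega$.
\end{enumerate}
\end{theorem}

Part (i) contains the weak type endpoint, in the interior, of the integrability result of \cite{SSV}.

In Theorem \ref{main}, agreement on an open set cannot be replaced by agreement to infinite order at a point, even when there are no critical points. This is a vectorial phenomenon: for a single equation without critical points it is excluded by Aronszajn's theorem.

\begin{theorem}\label{strong}
Let $p\in(1,\infty)\setminus\{2\}$ and $N\ge3$. In some ball centered at $0$ there are a source $\bff(x,\bs)$, of class $C^\infty$ and affine in $\bs$, and two different smooth solutions $\bu,\bv$ to \eqref{sys} without critical points, such that $\bu-\bv$ vanishes to infinite order at $0$.
\end{theorem}

Let us review what is known. Unique continuation for the $p$-Laplacian in dimension $n\geq3$ is an old problem, see \cite{Al,GM}. For scalar equations in the plane it follows from the theory of quasiregular maps \cite{BI,Man}; source terms are treated in \cite{Me1,Me2}, and axially symmetric $p$-harmonic functions in \cite{Ax}. For positive scalar solutions of Dirichlet problems with a positive source, the complement of the critical set is connected \cite{DS}. For systems, second order estimates are proved in \cite{CM,BCDM,MMSV,SSV}. We know of no earlier unique continuation theorem for the system \eqref{sys} in dimension $n\ge3$ that allows critical points.

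We do not settle the homogeneous problem $\bff\equiv0$, nor the range $1<p\leq\frac32$. The restriction on $p$ is used in Lemma \ref{ident} and in Steps 2--4 of Lemma \ref{decay}.

The proof has three parts. First, the Bochner identity behind \cite{Uh,SSV} shows that $|A|$ solves a uniformly elliptic equation with a measure on the right-hand side. This gives points where $\bu$ is asymptotically one-dimensional. Second, on either side of such a point we obtain a free boundary problem with no sign condition, a vectorial and degenerate relative of the one in \cite{CSS}. We treat it by a tilt-excess decay in the manner of De Giorgi and Allard \cite{All}. A nonlinear Hardy inequality, \eqref{hardy} below, replaces the barriers of the scalar theory. Third, we cross the free boundary with a Carleman estimate. Its weight is modelled on the hyperbolic one of Mazzeo \cite{Maz}, and the coupling in the principal part is removed by adding an unknown, as is done for the Lam\'e system \cite{AITY}. Theorem \ref{strong} uses Alinhac's idea \cite{Ali} of playing two different elliptic operators against each other.

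Section \ref{prel} collects two identities and the Carleman estimate. Section \ref{second} contains the second order estimates. Theorems \ref{structure}, \ref{main} and \ref{strong} are proved in Sections \ref{reg}, \ref{uc} and \ref{cex}, respectively.

\section{Notation and preliminary results}\label{prel}

\subsection*{Notation}
Except in Section \ref{cex} we assume $p>\frac32$, and we set
$$\sigma=\frac1{p-1},\qquad \kappa=1+\sigma,\qquad a=1-\sigma\in(-1,1),\qquad c_p=\min\{1,2p-3\}.$$
We write $x=(x',t)$ with $t=x_n$. The symbols $D'$, $\Delta'$ and $\partial'^{\beta}$ refer to $x'$. Repeated indices are summed. Constants $C,c>0$ depend only on $n,N,p$ unless the context indicates otherwise.

For a $C^1$ map $\bw$ we put
$$P=\{D\bw\ne0\},\qquad A=|D\bw|^{p-2}D\bw,\qquad W=|A|,$$
and, in $P$,
$$Z=\frac{D\bw}{|D\bw|},\qquad \ell=\log|D\bw|,\qquad \gamma=|D\bw|^{p-2}=W^a,\qquad \M=I+(p-2)Z^TZ.$$
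The $n\times n$ matrix $\M$ has eigenvalues between $\min\{1,p-1\}$ and $\max\{1,p-1\}$. We set $\M=I$ outside $P$. The columns of $A$ and $Z$ are denoted by $A_j$ and $Z_j$.

We say that $\bw\in C^1$ is \emph{admissible}, with source $\bF\in C^{1,\beta}$ for some $\beta>0$, if $\Lp\bw=\bF$ in $P$. Nothing is required outside $P$. The rescaled map
$$\bw_{y,r}(x)=r^{-\kappa}\big(\bw(y+rx)-\bw(y)\big)$$
has stress $r^{-1}A(y+rx)$ and source $\bF(y+rx)$.

\subsection*{Known regularity results}
If $\Lp\bw$ is bounded, then $D\bw$ is locally H\"older continuous, with a bound in terms of $\sup|D\bw|$ and $\sup|\Lp\bw|$, see \cite{Uh,Tol,BCDKS}. In $P$, Schauder theory for linear systems applies. Hence admissible maps belong to $C^3(P)$. Moreover, where the limit has nonzero gradient, $C^1$ convergence improves to $C^2$ convergence if the sources converge in $C^1$, and to $C^3$ convergence if they converge in $C^{1,\beta}$. A solution to \eqref{sys} is locally admissible, with source $-\bff(\cdot,\bu)$.

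\begin{lemma}\label{ident}
If $\bw$ is admissible, then in $P$
\begin{align}
&\Delta\bw+(p-2)D\bw\,\nabla\ell=\gamma^{-1}\bF,\label{nondiv}\\
&\sigma\dv(\M\nabla W)=WQ+Z:D\bF,\qquad\text{with }Q\geq c_p|DZ|^2,\label{boch}\\
&\M:D^2\ell=|DZ|^2-(p-1)|\nabla\ell|^2+W^{-1}\big(Z:D\bF-(p-2)\bF\cdot Z\nabla\ell\big).\label{logeq}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{nondiv} is the system itself. We have
$$\partial_kA_j=\gamma\big(\partial_{jk}\bw+(p-2)\partial_k\ell\,\partial_j\bw\big),\qquad
\partial_jZ_k=|D\bw|^{-1}\big(\partial_{jk}\bw-\partial_j\ell\,\partial_k\bw\big),$$
together with $\partial_k\bw\cdot\partial_{jk}\bw=|D\bw|^2\partial_j\ell$ and $|D^2\bw|^2=|D\bw|^2(|DZ|^2+|\nabla\ell|^2)$. It follows that $Z_k\cdot\partial_kA_j=\sigma(\M\nabla W)_j$ and $\partial_jZ_k\cdot\partial_kA_j=WQ$, where
$$Q=|DZ|^2+(p-2)\big(|\nabla\ell|^2-|Z\nabla\ell|^2\big).$$
Since $\partial_j\partial_kA_j=\partial_k\bF$, we obtain the identity in \eqref{boch}. From $\partial_jZ_k-\partial_kZ_j=\partial_k\ell\,Z_j-\partial_j\ell\,Z_k$ we get
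$$0\le 2(|\nabla\ell|^2-|Z\nabla\ell|^2)\le4|DZ|^2,$$
which gives the bound on $Q$. Finally, \eqref{logeq} follows by applying $\partial_k$ to \eqref{nondiv} and multiplying by $\partial_k\bw/|D\bw|^2$.
\end{proof}

The next estimate requires no smoothness of $\partial D$.

\begin{lemma}\label{carl}
There are $\delta_1,K,C,\tau_0>0$, depending only on $n$ and $p$, with the following property. Let $D\subset B_1$ be open and let $\varrho\in C^2(D)$ be positive. Let $\mathcal B\in C^1(D)$ be a symmetric matrix field with eigenvalues between $\min\{1,p-1\}$ and $\max\{1,p-1\}$. Assume that
$$\tfrac12\le|\nabla\varrho|\le2,\qquad\varrho\,(|D^2\varrho|+|D\mathcal B|)\le\delta_1 .$$
Set $\Theta=\log\frac{1-|x|^2}{\varrho}$ and $\|\psi\|_\tau=\|e^{\tau\Theta}\psi\|_{L^2(D)}$. Then, for $\tau\ge\tau_0$ and $\psi\in C^2_c(D\cap\{\Theta>K\})$,
$$\mathcal N(\psi):=\tau^3\|\varrho^{-2}\psi\|_\tau^2+\tau\|\varrho^{-1}\nabla\psi\|^2_\tau\le C\|\mathcal B:D^2\psi\|_\tau^2 .$$
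Moreover, $\tau^{-1}\|D^2\psi\|^2_\tau\le C\|\Delta\psi\|^2_\tau$.
\end{lemma}

\begin{proof}
Let $\theta=\delta_1+e^{-K}$. On $\{\Theta>K\}$,
$$\nabla\Theta=-\varrho^{-1}\big(\nabla\varrho+O(\theta)\big),\qquad D^2\Theta=\varrho^{-2}\big(\nabla\varrho\otimes\nabla\varrho+O(\theta)\big).$$
Put $X=\mathcal B\nabla\Theta$, $b=\mathcal B\nabla\varrho\cdot\nabla\varrho$, $\chi=e^{\tau\Theta}\psi$ and $S\chi=\dv(\mathcal B\nabla\chi)+\tau^2(X\cdot\nabla\Theta)\chi$. Then
$$e^{\tau\Theta}\dv(\mathcal B\nabla\psi)=S\chi-2\tau X\cdot\nabla\chi+O(\tau\varrho^{-2}|\chi|).$$
Integration by parts gives
\begin{align*}
-4\tau\!\int\! S\chi\,X\cdot\nabla\chi&=\tau\!\int\!\varrho^{-2}\big[4(\mathcal B\nabla\varrho\cdot\nabla\chi)^2-2b\,\mathcal B\nabla\chi\cdot\nabla\chi+O(\theta)|\nabla\chi|^2\big]\\
&\quad+\tau^3\!\int\!\varrho^{-4}\big(6b^2+O(\theta)\big)\chi^2,\\
-4\tau\!\int\! S\chi\,b\varrho^{-2}\chi&=4\tau\!\int\!\varrho^{-2}b\,\mathcal B\nabla\chi\cdot\nabla\chi-\tau^3\!\int\!\varrho^{-4}\big(4b^2+O(\theta)\big)\chi^2+O\Big(\tau\!\int\!\varrho^{-3}|\chi||\nabla\chi|\Big).
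\end{align*}
For $\theta$ small and $\tau$ large, the sum of the right-hand sides is at least $c\,\mathcal N(\psi)$. The sum of the left-hand sides is at most
$$\int(S\chi-2\tau X\cdot\nabla\chi)^2+C\tau^2\int\varrho^{-4}\chi^2 .$$
Since $\dv(\mathcal B\nabla\psi)-\mathcal B:D^2\psi=O(\varrho^{-1}|\nabla\psi|)$, all the error terms are absorbed for large $\tau$. The last assertion follows from the first one with $\mathcal B=I$, from $\int|D^2\chi|^2=\int(\Delta\chi)^2$, and from
$$e^{\tau\Theta}D^2\psi=D^2\chi+O(\tau\varrho^{-1}|\nabla\chi|+\tau^2\varrho^{-2}|\chi|).\qedhere$$
\end{proof}

\section{Second order estimates}\label{second}

\begin{lemma}\label{basic}
Let $\bw$ be admissible in $B_1$, with $|\bF|\geq\frac12$, and let $m=\sup W+\sup|D\bF|$. For $r<1$ and $s>0$,
\begin{equation}\label{lev}
\frac1s\int_{B_r\cap\{0<W<s\}}\big(1+|DA|^2\big)+\int_{B_r\cap P}W|DZ|^2\le C_r\,m .
\end{equation}
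Moreover $A,W\in W^{1,2}_{loc}(B_1)$ and, in the sense of distributions in $B_1$,
\begin{equation}\label{distr}
\dv A=\bF\,1_P,\qquad \dv(\M\nabla W)\ge-(p-1)|D\bF|\,1_P .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta\ge0$ be a cut-off function and let $s'>0$. Testing \eqref{boch} with $\eta^2(W-s')_+$, which has compact support in $P$, gives $\int_P\eta^2|\nabla W|^2\le Cm^2$. Next we test with $\eta\psi$, where $\psi=\min\{(W-s')_+/s,1\}$, and find
$$\frac\sigma s\int_{\{s'<W<s'+s\}}\eta\,\M\nabla W\cdot\nabla W+\int\eta\psi WQ=-\sigma\int\psi\,\M\nabla W\cdot\nabla\eta-\int\eta\psi\,Z:D\bF .$$
The right-hand side is at most $Cm$. Letting $s'\to0$ we bound $s^{-1}\int_{\{0<W<s\}}\eta|\nabla W|^2$. Letting also $s\to0$ we bound $\int_P\eta W|DZ|^2$ and obtain the inequality in \eqref{distr}. In $P$ we have $|DA|^2=|\nabla W|^2+W^2|DZ|^2$ and $\frac14\le|\bF|^2\le n|DA|^2$, so \eqref{lev} follows. The locally Lipschitz maps $(W-s')_+Z$ converge to $A$, and their derivatives converge in $L^2_{loc}$ to $1_PDA$. This proves the remaining claims.
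\end{proof}

\begin{lemma}\label{nondeg}
There is $\delta_0>0$ such that, if $\bw$ is admissible in $B_r(x)$ with $|\bF|\ge\frac12$ and
$$r^{-1}\sup_{B_r(x)}W+r\sup_{B_r(x)}|D\bF|\le\delta_0,$$
then $W(x)=0$.
\end{lemma}

\begin{proof}
We may assume $B_r(x)=B_1$. Let $m\leq\delta_0$ be as in Lemma \ref{basic}. Taking $s=2m$ in \eqref{lev} gives $|P\cap B_{3/4}|\le Cm^2$. By \eqref{distr} and the local maximum estimate \cite[Theorem 8.17]{GT},
$$\sup_{B_{1/2}}W\le C\big(\|W\|_{L^2(B_{3/4})}+m\|1_P\|_{L^n(B_{3/4})}\big)\le Cm^{1+2/n}.$$
Thus the quantity $m$ associated with $\bw_{0,1/2}$ is at most $Cm^{1+2/n}+m/2$, which is at most $m$ if $\delta_0$ is small. Iterating, $W(0)\le2^{-k}m$ for all $k$.
\end{proof}

We can now find points where a solution is asymptotically one-dimensional.

\begin{proposition}\label{flatpts}
Let $\bu$ and $G$ be as in Theorem \ref{structure}. Then part (i) of that theorem holds and $G$ has locally finite perimeter. For $\Hn$-almost every $x_0\in\partial^*G$, with inner normal $e$,
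\begin{equation}\label{blow}
r^{-1}A(x_0+rx)\to(x\cdot e)\,\bF(x_0)\otimes e\quad\text{locally uniformly as }r\to0 .
\end{equation}
\end{proposition}

\begin{proof}
The claims are local, and trivial away from $\Cr_{\bu}$. By \eqref{nv} we may rescale so that Lemma \ref{basic} applies.

\textit{Step 1.} Since $\dv A=\bF$, the first equation in \eqref{distr} shows that $|\Cr_{\bu}|=0$. Then \eqref{lev} gives the measure estimate in (i). By \eqref{lev} and the Cauchy--Schwarz inequality, the functions $1_G\min\{W/s,1\}$ are bounded in $W^{1,1}_{loc}$ as $s\to0$. Hence $1_G\in BV_{loc}$.

\textit{Step 2.} Let $\Lambda=(p-1)\sup|D\bF|$. By \eqref{distr}, $\mu=\dv(\M\nabla W)+\Lambda\,dx$ is a nonnegative Radon measure. Fix $x_0\in\Cr_{\bu}$, and let $H$ solve $\dv(\M\nabla H)=-\Lambda$ in $B_r(x_0)$ with $H=W$ on the boundary. Then $H-W$ is a continuous supersolution, equal to the Green potential of $\mu$, and $H\ge W\ge0$. Since $W(x_0)=0$, Harnack's inequality and the bounds for the Green function in \cite{LSW} give
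\begin{equation}\label{pot}
\sup_{B_{r/2}(x_0)}W\le C\big(H(x_0)+\Lambda r^2\big)\le C\int_0^{2r}\frac{\mu(B_s(x_0))}{s^{n-1}}\,ds+C\Lambda r^2 .
\end{equation}
By the divergence theorem, the left-hand side is at least $cr$ for small $r$. Therefore the upper $(n-1)$-density of $\mu$ is at least $c$ at every critical point. By \cite[Theorem 2.56]{AFP}, $\Hn(\Cr_{\bu})$ is locally finite.

\textit{Step 3.} By the same density theorem, at $\Hn$-almost every $x_0$ we have
$$\mu(B_r(x_0))=O(r^{n-1}),\qquad\int_{B_r(x_0)}W|DZ|^2=o(r^{n-1}),$$
the second relation because $W|DZ|^2\in L^1_{loc}$. Take such a point in $\partial^*G$. By \eqref{pot}, $W(x)\le C|x-x_0|$ near $x_0$. So every sequence of maps $\bu_{x_0,r}$, $r\to0$, has a subsequence converging in $C^1_{loc}(\R^n)$ to a solution of $\Lp\bar\bu=\bF(x_0)$. We use bars for the quantities associated with $\bar\bu$.

The matrix $\bar Z$ is constant in each component $U$ of $\bar P$. There $\bar Z\nabla\bar W=\bF(x_0)\ne0$. Since $\bar W^\sigma\bar Z$ is a gradient, the rows of $\bar Z$ are parallel to $\nabla\bar W$. Hence
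$$\bar A=(x\cdot\nu-s)\,\bF(x_0)\otimes\nu\quad\text{in }U,$$
for some unit vector $\nu$ and some $s\in\R$. As $\bar A=0$ on $\partial U$, we get $U=\{x\cdot\nu>s\}$.

The rescalings of $G$ converge in measure to $\{x\cdot e>0\}$, and $\partial G\subset\Cr_{\bu}$. Thus $\bar A=0$ on $\{x\cdot e=0\}$. Finally, $\bar P$ is dense because $\bF(x_0)\ne0$. So its components are the two half-spaces $\{\pm x\cdot e>0\}$, and \eqref{blow} follows.
\end{proof}

\section{Regularity of the critical set}\label{reg}

For $\eps\in(0,\frac12)$ and a unit vector $e$, let $\mathcal F(\eps,e)$ be the class of admissible maps in $B_1$ such that $0\in\partial P$, $|\bF(0)|=1$,
$$\sup W\le2,\qquad\sup|D\bF|\le\eps^2,\qquad\int_{P}|D\bw|^p\,|Z-\bF(0)\otimes e|^2\le\eps^2 .$$

\begin{lemma}\label{close}
For every $\theta>0$ there is $\eps>0$ such that every $\bw\in\mathcal F(\eps,e)$ satisfies
$$|A-(x\cdot e)_+\bF(0)\otimes e|\le\theta\ \text{ in }B_{3/4},\qquad A=0\ \text{ in }B_{3/4}\cap\{x\cdot e\le-\theta\}.$$
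\end{lemma}

\begin{proof}
After rotations, $e=e_n$ and $\bF(0)=\be_1$. Consider a sequence of such maps with $\eps\to0$. By \eqref{distr}, along a subsequence $A\to\bar W\be_1\otimes e_n$ locally uniformly in $B_1$, with $\bar W\ge0$. Since $\bar W^\sigma e_n$ is a gradient, $\bar W$ depends only on $t$. Also $\bar W(0)=0$, and $\bar W'=1$ where $\bar W>0$. So $\bar W=(t-t_0)_+$ with $t_0\ge0$. If $t_0>0$, Lemma \ref{nondeg} shows that eventually $W=0$ near $0$, contradicting $0\in\partial P$. Hence $\bar W=t_+$. The second claim now follows from Lemma \ref{nondeg}.
\end{proof}

The following decay estimate is the core of the paper.

\begin{lemma}\label{decay}
There are $\lambda\in(0,\frac14)$, $\eps_0>0$ and $C_0$ such that, if $\bw\in\mathcal F(\eps,e)$ with $\eps\le\eps_0$, then $\bw_{0,\lambda}\in\mathcal F(\eps/2,e')$ for some $e'$ with $|e'-e|\le C_0\eps$.
\end{lemma}

\begin{proof}
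The constants $\lambda$ and $C_0$ are fixed in Step 5. Suppose that the claim fails along a sequence with $\eps\to0$; we omit the index. We may assume $e=e_n$ and $\bF(0)=\be_1$. We put
$$Z^0=\be_1\otimes e_n,\qquad\mathcal Q=\{|x'|<\tfrac12,\ |t|<\tfrac12\}\subset B_{3/4}.$$
Since $a<1$, estimate \eqref{lev} gives
\begin{equation}\label{inv}
\int_{P\cap B_{7/8}}\gamma^{-1}\le C .
\end{equation}

\textit{Step 1. Tangential derivatives.} For $i<n$ we have $\dv(\partial_iA)=\partial_i\bF$ in $P$. We test this with $\eta^2\psi\,\partial_i\bw$, where $\eta$ is a cut-off function in $B_{7/8}$ and $\psi=\min\{(W-s)_+/s,1\}$. By \eqref{lev}, the term containing $\nabla\psi$ is bounded by
$$Cs^{\sigma-1}\int_{B_{7/8}\cap\{s<W<2s\}}|DA|^2\le Cs^\sigma,$$
which tends to $0$ with $s$. Next, $\partial_iA:D\partial_i\bw\ge c\gamma|D\partial_i\bw|^2$, $|\partial_iA|\le C\gamma|D\partial_i\bw|$ and $\gamma|D'\bw|^2\le|D\bw|^p|Z-Z^0|^2$. Using \eqref{inv} for the source term, we obtain
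\begin{equation}\label{cacc}
\int_{P\cap\mathcal Q}\gamma|DD'\bw|^2\le C\int_P\gamma|D'\bw|^2+C\eps^2\int_{B_{7/8}}|D'\bw|\le C\eps^2 .
\end{equation}

\textit{Step 2. A Hardy inequality.} From now on $s=c_p/2$. We claim that
\begin{equation}\label{hardy}
\int_{P\cap\mathcal Q}|D\bw|^{s+2-p}\,|Z-Z^0|^2\le C\eps^2 .
\end{equation}
Consider the nonpositive function
$$\Phi(\xi)=-(|\xi|-\xi:Z^0)\,|\xi|^s,\qquad\xi\in\R^{N\times n}.$$
Let $z=Z_n$, so that $|z|\le1$ and $|Z-Z^0|^2=2(1-z^1)$. In $P$ we have
$$D\Phi(D\bw)=|D\bw|^s\big(Z^0-Z-s(1-z^1)Z\big)=O\big(|D\bw|^s|Z-Z^0|\big),$$
and \eqref{nondiv} gives
$$\big(I+(p-2)z\otimes z\big)\partial_{nn}\bw=\gamma^{-1}\be_1+O\big(|DD'\bw|+\gamma^{-1}\eps^2\big).$$
A direct computation shows that
\begin{multline*}
\big(\be_1-z-s(1-z^1)z\big)\cdot\big(I+(p-2)z\otimes z\big)^{-1}\be_1\\
=\frac{(1-z^1)(1-sz^1)+(p-2)\big(|z|^2-(z^1)^2\big)}{1+(p-2)|z|^2}.
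\end{multline*}
Since $0\le|z|^2-(z^1)^2\le2(1-z^1)$, the numerator is at least $(c_p-s)(1-z^1)$. By Young's inequality, in $P$,
$$\partial_n\big[\Phi(D\bw)\big]\ge c\,|D\bw|^s\gamma^{-1}|Z-Z^0|^2-C|D\bw|^s\big(\gamma|DD'\bw|^2+\gamma^{-1}\eps^4\big).$$

A vertical segment of $\mathcal Q$ meets $P$ in a union of open intervals. By Lemma \ref{close}, $W$ vanishes on the bottom of $\mathcal Q$. So $\Phi(D\bw)=0$ at the lower endpoint of each interval, while $\Phi(D\bw)\le0$ at the upper endpoint. Integrating over these intervals and then in $x'$, we deduce \eqref{hardy} from \eqref{inv} and \eqref{cacc}.

By Lemma \ref{close}, for fixed $\tau>0$ we eventually have $W\le2\tau$ in $\mathcal Q\cap\{t<\tau\}$. Hence \eqref{hardy} yields
\begin{equation}\label{strip}
\int_{P\cap\mathcal Q\cap\{t<\tau\}}|D\bw|^p|Z-Z^0|^2\le C\tau^{(2p-2-s)\sigma}\eps^2,
\end{equation}
where the exponent of $\tau$ is positive.

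\textit{Step 3. Linearization.} On compact subsets of $\mathcal Q^+=\mathcal Q\cap\{t>0\}$, we have $D\bw\to t^\sigma Z^0$ in $C^1$. The maps $\partial_i\bw/\eps$, $i<n$, solve the differentiated system. For $\alpha\ge2$, the functions $w^\alpha/\eps$ solve $\dv(\gamma\nabla w^\alpha/\eps)=F^\alpha/\eps=O(\eps)$. By linear interior estimates, along a subsequence,
$$\partial_iw^\alpha/\eps\to v_i^\alpha\quad(i<n,\ \alpha\ge1),\qquad\nabla w^\alpha/\eps\to\nabla h^\alpha\quad(\alpha\ge2)$$
locally uniformly in $\mathcal Q^+$. Here $v^\alpha_i=\partial_ih^\alpha$ for $\alpha\ge2$. Each limit function $v\in\{v_i^\alpha,h^\alpha\}$ solves
\begin{equation}\label{model}
\partial_t(t^a\partial_tv)+k\,t^a\Delta'v=0,
\end{equation}
with $k=\sigma$ if $\alpha=1$ and $k=1$ if $\alpha\ge2$.

Consequently $(D\bw-|D\bw|Z^0)/\eps$ converges locally uniformly to a matrix field $V$. Its entries are $v_i^\alpha$ in the first $n-1$ columns, and its last column is $(0,\partial_th^2,\dots,\partial_th^N)$. The zero entry comes from $1-z^1=\frac12|Z-Z^0|^2$. By \eqref{cacc}, \eqref{hardy} and Fatou's lemma,
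\begin{equation}\label{limbd}
\int_{\mathcal Q^+}t^a|\nabla v_i^\alpha|^2+\int_{\mathcal Q^+}t^{(s-p)\sigma}|V|^2\le C .
\end{equation}

\textit{Step 4. Boundary behavior of the limit.} Let $v=v^\alpha_i$. As $a<1$, the first bound in \eqref{limbd} shows that $v$ has a trace on $\{t=0\}$. As $(s-p)\sigma<-1$, the second bound shows that the trace is zero.

By the classical Hardy inequality $\int t^{a-2}v^2\le C\int t^a(\partial_tv)^2$, we may test \eqref{model} with $\eta^2v$, where $\eta$ need not vanish on $\{t=0\}$. The same holds for tangential difference quotients of $v$. Thus, in smaller cylinders, every $\partial'^\beta v$ has bounded weighted energy and zero trace. Sobolev's embedding in $x'$ gives
$$\sup_{|x'|<1/4}\int_0^{1/3}t^a|\partial_t\partial'^\beta v|^2\,dt\le C_\beta,\qquad\text{whence}\qquad|\partial'^\beta v|\le C_\beta t^{(1-a)/2}.$$
Since $a>-1$, integrating \eqref{model} in $t$ shows that $t^a\partial_t\partial'^\beta v$ is bounded. Therefore $|\partial'^\beta v|\le C_\beta t^\sigma$. Integrating once more, and recalling that $a+\sigma=1$, we find for $|x'|<\frac14$ and $0<t<\frac14$
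$$t^a\partial_tv_i^\alpha=\sigma\varphi^\alpha_i(x')+O(t^2),\qquad v_i^\alpha=t^\sigma\big(\varphi_i^\alpha(x')+O(t^2)\big),$$
with $\|\varphi^\alpha_i\|_{C^1}\le C$.

Now let $\alpha\ge2$ and $b=t^a\partial_th^\alpha$. By \eqref{model}, $\partial_tb=-t^a\sum_{i<n}\partial_iv^\alpha_i=O(t)$, so $b=b_0(x')+O(t^2)$. By \eqref{limbd}, $t^{(s-p)\sigma-2a}b^2$ is integrable. The exponent is less than $-1$, because $s<2p-3$. Hence $b_0=0$, and so $\sigma\varphi^\alpha_i=\partial_ib_0=0$.

Setting $\omega=(\varphi^1_1(0),\dots,\varphi^1_{n-1}(0),0)$, we conclude that
\begin{equation}\label{taylor}
|\omega|\le C,\qquad|V-t^\sigma\be_1\otimes\omega|\le C|x|\,t^\sigma\quad\text{in }B_{1/4}\cap\{t>0\}.
\end{equation}

\textit{Step 5. Conclusion.} Let $e'=(e_n+\eps\omega)/|e_n+\eps\omega|$, so that $|e'-e_n|\le C_0\eps$ with $C_0=C_0(n,N,p)$. Use Step 3 and \eqref{taylor} in $\{t\ge\tau\}$, use \eqref{strip} in $\{t<\tau\}$, and let $\tau\to0$. This gives
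$$\limsup\eps^{-2}\int_{P\cap B_\lambda}|D\bw|^p|Z-\be_1\otimes e'|^2\le\int_{B_\lambda\cap\{t>0\}}t^a|V-t^\sigma\be_1\otimes\omega|^2\le C\lambda^{n+\kappa+2}.$$
Passing to $\bw_{0,\lambda}$ multiplies the integral on the left by $\lambda^{-n-\kappa}$. Fix $\lambda<\frac14$ with $C\lambda^2\le\frac18$. By Lemma \ref{close}, eventually $\sup_{B_\lambda}W\le2\lambda$. Also $\lambda\eps^2\le(\eps/2)^2$. Thus eventually $\bw_{0,\lambda}\in\mathcal F(\eps/2,e')$, a contradiction.
\end{proof}

\begin{proposition}\label{graph}
Let $\bw$ be admissible near $0$, with $\bF(0)\ne0$. Suppose that $r^{-1}A(rx)\to t_+\bF(0)\otimes e_n$ locally uniformly as $r\to0$. Then, near $0$, $P=\{t>\phi(x')\}$ for a $C^1$ function $\phi$. Moreover, if $e(y)$ is the inner normal,
$$r^{-1}A(y+rx)\to(x\cdot e(y))_+\bF(y)\otimes e(y)\qquad\text{as }r\to0,$$
locally uniformly in $x$ and uniformly for $y\in\partial P$ near $0$.
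\end{proposition}

\begin{proof}
We may assume $|\bF(0)|=1$. By the hypothesis and Lemma \ref{nondeg}, as $r\to0$ the set $P\cap B_{2r}$ contains $B_{2r}\cap\{t>o(r)\}$ and is disjoint from $\{t<-o(r)\}$.

Fix a small $\eps\le\eps_0$, and note that $|D\bw|^p|Z-Z^0|^2=W^{\kappa-2}|A-WZ^0|^2$ for any matrix $Z^0$. Hence, for a small fixed $r$, the map $|\bF(y)|^{-\sigma}\bw_{y,r}$ lies in $\mathcal F(\eps,e_n)$ for every $y\in\partial P\cap B_r$. Iterating Lemma \ref{decay}, we obtain
$$|\bF(y)|^{-\sigma}\bw_{y,\lambda^kr}\in\mathcal F\big(2^{-k}\eps,e^{(k)}(y)\big),\qquad|e^{(k)}(y)-e(y)|\le2C_02^{-k}\eps,$$
for some unit vector $e(y)$, where $e^{(0)}(y)=e_n$.

Lemma \ref{close} now gives the stated convergence. It also gives
$$|(\tilde y-y)\cdot e(y)|\le\theta(|\tilde y-y|)\,|\tilde y-y|\qquad\text{for }y,\tilde y\in\partial P\cap B_{r/4},$$
where $\theta(0^+)=0$, and $\theta\le\frac1{10}$ if $\eps$ is small. Since $|e(y)-e_n|\le2C_0\eps$, near $0$ every vertical line meets $\partial P$ exactly once. The resulting function $\phi$ is uniformly differentiable, hence $C^1$, and $P$ lies above its graph.
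\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Part (i) and the finiteness of the perimeter are contained in Proposition \ref{flatpts}. Let $x_0\in\partial^*G$ satisfy \eqref{blow}. We may assume $x_0=0$ and $e=e_n$.

The field $1_GD\bu$ is continuous, because $D\bu=0$ on $\partial G$. It is also curl-free. Indeed, mollifying $\bu$ shows that its curl is the measure $D1_G\wedge D\bu$, which vanishes for the same reason. So near $0$ we have $1_GD\bu=D\bw$, where $\bw$ is admissible and $P=G$.

By \eqref{blow}, for fixed $R>\tau>0$ and small $r$, each of the two caps $B_{Rr}\cap\{\pm t>\tau r\}$ is free of critical points. Each cap thus lies in a single component of $\Omega\setminus\Cr_{\bu}$. By the definition of $e$, the upper cap lies in $G$ and the lower one does not. Hence $\bw$ satisfies the hypothesis of Proposition \ref{graph}.

The same argument applies to $G'=\Omega\setminus(\Cr_{\bu}\cup G)$, with $-e_n$ in place of $e_n$. Near $0$ we therefore have $G=\{t>\phi\}$ and $G'=\{t<\tilde\phi\}$. These sets are disjoint and $|\Cr_{\bu}|=0$, so $\phi=\tilde\phi$. Adding the two limits given by Proposition \ref{graph} yields \eqref{asym}. This proves (ii).

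For (iii), the critical points that are not regular form a relatively closed null set. Suppose its complement is the disjoint union of two nonempty open sets $O_1$ and $O_2$. Then $G=O_1\setminus\Cr_{\bu}$ is a union of components, and $1_G$ is not almost everywhere constant. So $\Hn(\partial^*G)>0$, and by (ii) the set $\partial^*G$ contains a regular point. This point lies in $O_1$ or in $O_2$, where $1_G$ is almost everywhere constant. This is a contradiction.
\end{proof}

\section{Unique continuation}\label{uc}

In this section $\bu,\bv$ are solutions and $\bh=\bu-\bv$. The indices $u$ and $v$ mark the quantities associated with each solution. We start with a uniqueness result that covers both critical and noncritical points. Let $K$ and $\Theta$ be as in Lemma \ref{carl}.

\begin{proposition}\label{uniq}
There is $\delta=\delta(n,N,p)>0$ with the following property. Let $\bu,\bv$ solve \eqref{sys} in a neighborhood of $\overline{B_1}$. Let $\varrho\geq0$ be bounded and continuous in $B_1$, and of class $C^2$ in $D=\{\varrho>0\}$. Assume that, in $D$,
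\begin{enumerate}[label=(\alph*)]
\item $\frac12\le|\nabla\varrho|\le2$, $|D\bh|<\frac12|D\bu|$ and $\varrho\,(|D^2\varrho|+|DZ_u|+|DZ_v|)\le\delta$;
\item $\varrho/W$, $\varrho|\nabla\ell|$ and $\varrho^2|D^2\ell|$ are bounded, for both solutions;
\item $|\bh|+|D\bh|+|D^2\bh|=O(\varrho^k)$ for every $k$.
\end{enumerate}
Then $\bh=0$ in $D\cap\{\Theta>K+1\}$.
\end{proposition}

\begin{proof}
Constants $C'$ may depend on $\bu,\bv,\bff,\varrho$, but not on $\tau$. We introduce the additional unknown
$$\Psi=\varrho\,|D\bu|\,(\ell_u-\ell_v).$$
By (a)--(c), $|\Psi|+|\nabla\Psi|=O(\varrho^k)$ for every $k$. We have the elementary bounds
\begin{gather*}
|\ell_u-\ell_v|+|Z_u-Z_v|\le C\frac{|D\bh|}{|D\bu|},\qquad|D(Z_u-Z_v)|\le\frac{C|D^2\bh|+C'\varrho^{-1}|D\bh|}{|D\bu|},\\
|\bF_u-\bF_v|+|D\bF_u-D\bF_v|\le C'(|\bh|+|D\bh|).
\end{gather*}
By (a) and (b), the derivatives of order $j\le2$ of $\varrho|D\bu|$ are bounded by $C'\varrho^{1-j}|D\bu|$.

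Subtract the equations \eqref{nondiv} for $\bu$ and $\bv$. Then subtract the equations \eqref{logeq} and multiply the result by $\varrho|D\bu|$. With $R=\varrho^{-1}|D\bh|+\varrho^{-2}(|\bh|+|\Psi|)$, we obtain
\begin{align*}
|\Delta\bh|&\le|p-2|\,\varrho^{-1}|\nabla\Psi|+C'R,\\
|\M_u:D^2\Psi|&\le C\delta|D^2\bh|+C'\varrho^{-1}|\nabla\Psi|+C'R .
\end{align*}
The only term containing $D^2\bh$ comes from $|DZ_u|^2-|DZ_v|^2$, and it carries the factor $\delta$ by (a).

Let $\zeta$ be a smooth function of $\Theta$, equal to $0$ for $\Theta\le K+\frac12$ and to $1$ for $\Theta\ge K+1$. If $\delta$ is small, Lemma \ref{carl} applies with $\mathcal B=I$ and with $\mathcal B=\M_u$. We may apply it to $\zeta\bh$ and $\zeta\Psi$. Indeed, a further cut-off where $\varrho$ is small makes the supports compact in $D$, and it can be removed by (c), since $e^{\Theta}\le1/\varrho$.

Set $X=\mathcal N(\zeta\bh)+\tau^{-1}\|D^2(\zeta\bh)\|_\tau^2$ and $Y=\mathcal N(\zeta\Psi)$, which are finite. The terms containing derivatives of $\zeta$ are supported in $\{\Theta\le K+1\}$. Hence, for large $\tau$,
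\begin{align*}
X&\le C\tau^{-1}Y+C'\tau^{-1}X+C'\tau^{-3}Y+C'e^{2\tau(K+1)},\\
Y&\le C\delta^2\tau X+C'\tau^{-1}(X+Y)+C'e^{2\tau(K+1)} .
\end{align*}
If $\delta$ is small in terms of $C$ alone, this implies $X\le C'e^{2\tau(K+1)}$ for all large $\tau$. Letting $\tau\to\infty$ proves the claim.
\end{proof}

\begin{corollary}\label{noncrit}
If $\bu=\bv$ in a nonempty open subset of a component $U$ of $\Omega\setminus\Cr_{\bu}$, then $\bu=\bv$ in $U$.
\end{corollary}

\begin{proof}
Let $O$ be the interior of $U\cap\{\bh=0\}$. If $O\ne U$, there is a ball contained in $O$ whose boundary contains a point $x_1\in U\setminus O$. At this point $D\bv=D\bu\neq0$.

Dilate a small ball $B_r(x_1)$ to $B_1$. In the new variables $\bh=0$ in $B_1\cap B_R(x_2)$, where $|x_2|=R$ is as large as we wish. Moreover $|DZ_u|$, $|DZ_v|$ and $|D\bh|/|D\bu|$ are as small as we wish. Take
$$\varrho=\big(|x-x_2|-R+e^{-K-2}\big)_+ .$$
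Then (a) and (b) hold, and (c) holds because $\bh=0$ where $\varrho\le e^{-K-2}$. Since $\Theta(0)=K+2$, Proposition \ref{uniq} gives $x_1\in O$, a contradiction.
\end{proof}

It remains to verify the hypotheses of Proposition \ref{uniq} at a regular critical point.

\begin{lemma}\label{flat}
Let $x_0$ be a regular critical point of both $\bu$ and $\bv$, with $\bF_u(x_0)\ne0$. Suppose that, near $x_0$, $\Cr_{\bu}=\Cr_{\bv}=:\Gamma$ and $\bu=\bv$ on $\Gamma$. Let $D$ be one side of $\Gamma$ and let $d=\operatorname{dist}(\cdot,\Gamma)$. Then, in $D$ near $x_0$, uniformly as $d\to0$ and for both solutions,
\begin{equation}\label{whit}
\begin{gathered}
W/d-|\bF|\to0,\qquad|\nabla W|-|\bF|\to0,\qquad d\,(|D^2W|+|DZ|)\to0,\\
d|\nabla\ell|+d^2|D^2\ell|=O(1),\qquad|D\bh|/|D\bu|\to0 .
\end{gathered}
\end{equation}
Moreover, in a fixed neighborhood of $x_0$, $|\bh|+|D\bh|+|D^2\bh|=O(d^k)$ in $D$ for every $k$.
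\end{lemma}

\begin{proof}
Let $y\in\Gamma$ be a nearest point to $x\in D$, and let $e(y)$ point into $D$. Then $x=y+d\,e(y)$. By \eqref{asym}, as $d\to0$ the maps $\bu_{y,d}$ and $\bv_{y,d}$ approach the same one-dimensional solution. The convergence is in $C^3$ on compact subsets of the half-space determined by $e(y)$. This gives \eqref{whit}. Integrating $|D\bh|=O(d^\sigma)$ along the segment from $y$ to $x$ gives $|\bh|=O(d^\kappa)$.

\textit{Step 1. A Liouville theorem.} Let $v$ solve \eqref{model} in $\{t>0\}$, with $|v|\le t^l$ for some $l\ge\kappa$. We claim that $v=0$. By interior estimates, $|t^a\partial_tv|\le Ct^{a+l-1}\to0$ as $t\to0$. Let $\tilde v$ be the convolution of $v$, in $x'$, with a Schwartz function whose Fourier transform has compact support. Put $m(t)=\sup_{x'}|\tilde v(x',t)|$. Bernstein's inequality gives $|\Delta'\tilde v|\le C'm(t)$, so by \eqref{model}
$$m(t)\le C'\int_0^ts^{-a}\int_0^s\rho^am(\rho)\,d\rho\,ds .$$
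Starting from $m\le C't^l$ and iterating, we get $m(t)\le C't^l(C't^2)^j/j!$ for all $j$. Hence $\tilde v=0$ for every such convolution, and $v=0$.

\textit{Step 2. A contraction.} Fix a small ball $B$ centered at $x_0$, and fix $l_0>\kappa$. We claim that there are $R,d_0>0$ such that
\begin{equation}\label{contr}
\frac{|\bh(x)|}{d(x)^l}\le\frac12\sup_{D\cap B_{Rd(x)}(x)}\frac{|\bh|}{d^{\,l}}
\end{equation}
whenever $l\in[\kappa,l_0]$, $x\in D\cap B$ and $d(x)\le d_0$.

Otherwise \eqref{contr} fails for $R=j$ and some $l_j$ and $x_j$ with $d_j=d(x_j)\le j^{-2}$. Let $S_j$ be the corresponding supremum, which is finite and positive, and let $y_j\in\Gamma$ be a nearest point to $x_j$. The map $\bh$ solves
$$\dv(\mathbb A\,D\bh)=b\,\bh,$$
where $b$ is bounded and $\mathbb A$ is the average of the derivative of $\xi\mapsto|\xi|^{p-2}\xi$ over the segment from $D\bv$ to $D\bu$. Consider
$$\bh^{(j)}(x)=\frac{\bh(y_j+d_jx)}{d_j^{\,l_j}S_j}.$$
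After passing to a subsequence and rotating, the rescaled domains converge to $\{t>0\}$. By \eqref{asym}, the coefficients $d_j^{-a}\mathbb A(y_j+d_jx)$ converge locally in $C^1$ to a positive multiple of $t^a(I+(p-2)Z^0\otimes Z^0)$, where $Z^0=\be_1\otimes e_n$. The zero order coefficient $d_j^{2-a}b$ tends to $0$.

So $\bh^{(j)}$ converges locally uniformly in $\{t>0\}$ to a map whose components solve \eqref{model}. They are bounded by $t^l$ for some $l\ge\kappa$. The limit has modulus at least $\frac12$ at $e_n$, contradicting Step 1.

\textit{Step 3. Iteration.} Suppose that $|\bh|=O(d^{\,l})$ locally in $B$, for some $l\in[\kappa,l_0]$. Fix $x\in D$ in a compact subset of $B$. Let $M_j$ be the supremum of $|\bh|/d^{\,l}$ over the points of $D$ at distance at most $((R+1)^j-1)d(x)$ from $x$. By \eqref{contr}, $M_j\le\frac12M_{j+1}$ as long as $(R+1)^{j+1}d(x)$ stays below a fixed positive number.

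Hence $|\bh|=O(d^{\,l+\theta})$ locally in $B$, where $\theta=\log2/\log(R+1)$ does not depend on $l$. After finitely many steps we reach $l_0$, which is arbitrary. Finally, the third derivatives of $\bh$ are bounded by a power of $1/d$. Interpolation on the balls $B_{d(x)/2}(x)$ then gives the bounds for $D\bh$ and $D^2\bh$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G$ be the union of the components of $\Omega\setminus\Cr_{\bu}$ on which $\bu=\bv$. Since $|\Cr_{\bu}|=0$, Corollary \ref{noncrit} shows that $G\ne\emptyset$. If $|\Omega\setminus G|=0$, we are done by continuity.

Otherwise, Theorem \ref{structure} and the connectedness of $\Omega$ give $\Hn(\partial^*G)>0$. On $\Omega\cap\partial G$ we have $\bu=\bv$ and $D\bu=D\bv=0$. By \eqref{nv}, the open set $\Omega'=\{\bff(\cdot,\bv)\ne0\}$ contains $\Omega\cap\partial G$. Also, $G\cap\Omega'$ is a union of components of $\Omega'\setminus\Cr_{\bv}$.

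We apply Theorem \ref{structure}(ii) to $\bu$, and to $\bv$ in each component of $\Omega'$. We find a point $x_0\in\partial^*G$ that is regular for both solutions. Near $x_0$, each of the two critical sets is a hypersurface with $G$ on exactly one side, so both coincide with $\partial G$. Let $D$ be the side not contained in $G$. Lemma \ref{flat} applies to it.

Replace $\bu$ and $\bv$ with $|\bF(x_0)|^{-\sigma}\bu_{x_0,r}$ and $|\bF(x_0)|^{-\sigma}\bv_{x_0,r}$, which solve a common system of the form \eqref{sys}. Take $\varrho=W_u1_D$. For small $r$, Lemma \ref{flat} gives the hypotheses (a)--(c) of Proposition \ref{uniq}. The open set $D\cap\{\Theta>K+1\}$ is not empty, since $0\in\partial D$. So $\bu=\bv$ in a nonempty open subset of $D$. By Corollary \ref{noncrit} this subset lies in $G$, a contradiction.
\end{proof}

\section{Failure of strong unique continuation}\label{cex}

\begin{proof}[Proof of Theorem \ref{strong}]
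It is enough to consider $n=2$ and $N=3$, since we can add idle variables and zero components. Let $\bu=(x_1,0,0)$ and $\bv=\bu+\bh$. If $D\bh$ is small, then
$$\Lp\bv=L\bh+\mathcal G(D\bh)[D\bh,D^2\bh],\qquad L\bh=\big((p-1)\partial_{11}h^1+\partial_{22}h^1,\ \Delta h^2,\ \Delta h^3\big),$$
where $\mathcal G$ is a smooth family of bilinear maps.

Put $\mu=(p-1)^{-1/4}\ne1$, $z_1=\mu x_1+i\mu^{-1}x_2$ and $z_2=x_1+ix_2$. Holomorphic functions of $z_1$ solve the first equation of $L\bh=0$, and holomorphic functions of $z_2$ solve the other two. Label the two positive half-axes $R_1,R_2$ so that $|z_j|>|z_{3-j}|$ on $R_j$. Let $\zeta_j$ be the unimodular multiple of $z_j$ that is positive on $R_j$. For a small $\alpha\in(0,1)$ define
$$g_j=\exp(-\zeta_j^{-\alpha})$$
in the plane cut along $R_{3-j}$, using the branch that is real on $R_j$. Then
$$\log|g_j|=-|x|^{-\alpha}\Big(1-\alpha\log\frac{|z_j|}{|x|}+O(\alpha^2)\Big).$$

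Consider the cusps
$$\Gamma_j=\{\operatorname{dist}(x,R_j)<|x|^2\},\qquad\Gamma_1'=\{\operatorname{dist}(x,R_1)<2|x|^2\}.$$
If $\alpha$ is small, there is $c>0$ such that, near $0$,
\begin{equation}\label{dom}
|g_{3-j}|\le e^{-c|x|^{-\alpha}}|g_j|\ \text{ in }\Gamma_j,\qquad(|g_1|+|g_2|)^2\le e^{-c|x|^{-\alpha}}\min\{|g_1|,|g_2|\}.
\end{equation}
In $\Gamma_1'$ we have $\operatorname{Im}\zeta_1^{-\alpha}=O(|x|^{1-\alpha})$, so $\operatorname{Re}g_1\ge\frac12|g_1|$ there.

Choose cut-off functions $\chi_1,\chi_2,\chi$, smooth away from $0$, each of whose derivatives is bounded by a power of $1/|x|$. We require that $\chi_j=0$ near $R_{3-j}$ and $\chi_j=1$ outside $\Gamma_{3-j}$, and that $\chi=1$ in $\Gamma_1$ and $\chi=0$ outside $\Gamma'_1$. Define
\begin{align*}
\bh&=(\chi_1\operatorname{Re}g_1,\ \chi_2\operatorname{Re}g_2,\ \chi_2\operatorname{Im}g_2),\\
\boldsymbol\omega&=\chi\Big(\frac1{\operatorname{Re}g_1},0,0\Big)+\frac{1-\chi}{|g_2|^2}\,(0,\operatorname{Re}g_2,\operatorname{Im}g_2).
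\end{align*}
The map $\bh$ is smooth and vanishes to infinite order at $0$. Moreover $\boldsymbol\omega\cdot\bh=1$ for small $x\ne0$.

The term $L\bh$ vanishes outside $\Gamma_1\cup\Gamma_2$. In $\Gamma_j$, up to powers of $1/|x|$, all derivatives of $L\bh$ are bounded by $|g_{3-j}|$, and all derivatives of $\boldsymbol\omega$ by $1/|g_j|$. The second inequality in \eqref{dom} controls the quadratic term. Hence every derivative of the matrix
$$b=-\Lp\bv\otimes\boldsymbol\omega$$
is $O(|x|^{-C}e^{-c|x|^{-\alpha}})$, with $C$ depending on the order. So $b$ extends smoothly across $0$.

Set $\bff(x,\bs)=b(x)(\bs-\bu(x))$. Then $\bff(x,\bu)=0=-\Lp\bu$ and $\bff(x,\bv)=b\bh=-\Lp\bv$. Neither solution has critical points near $0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} G. Alessandrini, \emph{A small collection of open problems}, arXiv:2003.11441.

\bibitem{Ali} S. Alinhac, \emph{Non-unicit\'e pour des op\'erateurs diff\'erentiels \`a caract\'eristiques complexes simples}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980).

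\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972).

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AITY} D. D. Ang, M. Ikehata, D. D. Trong, M. Yamamoto, \emph{Unique continuation for a stationary isotropic Lam\'e system with variable coefficients}, Comm. Partial Differential Equations 23 (1998).

\bibitem{Ax} \emph{Axial $p$-harmonic functions and their critical sets}, arXiv:2612.48800.

\bibitem{BCDM} A. Kh. Balci, A. Cianchi, L. Diening, V. Maz'ya, \emph{A pointwise differential inequality and second-order regularity for nonlinear elliptic systems}, Math. Ann. 383 (2022).

\bibitem{BI} B. Bojarski, T. Iwaniec, \emph{$p$-harmonic equation and quasiregular mappings}, Banach Center Publ. 19 (1987).

\bibitem{BCDKS} D. Breit, A. Cianchi, L. Diening, T. Kuusi, S. Schwarzacher, \emph{Pointwise Calder\'on--Zygmund gradient estimates for the $p$-Laplace system}, J. Math. Pures Appl. 114 (2018).

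\bibitem{CSS} L. Caffarelli, J. Salazar, H. Shahgholian, \emph{Free-boundary regularity for a problem arising in superconductivity}, Arch. Ration. Mech. Anal. 171 (2004).

\bibitem{CM} A. Cianchi, V. Maz'ya, \emph{Optimal second-order regularity for the $p$-Laplace system}, J. Math. Pures Appl. 132 (2019).

\bibitem{DS} L. Damascelli, B. Sciunzi, \emph{Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations}, J. Differential Equations 206 (2004).

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{GM} S. Granlund, N. Marola, \emph{On the problem of unique continuation for the $p$-Laplace equation}, arXiv:1105.1241.

\bibitem{LSW} W. Littman, G. Stampacchia, H. F. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa 17 (1963).

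\bibitem{Man} J. J. Manfredi, \emph{$p$-harmonic functions in the plane}, Proc. Amer. Math. Soc. 103 (1988).

\bibitem{Maz} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. 113 (1991).

\bibitem{Me1} C. Mercuri, \emph{Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation in the plane}, arXiv:2609.34204.

\bibitem{Me2} C. Mercuri, \emph{Unique continuation, nonexistence and bubbling for the critical $p$-Laplace equation II: the degenerate elliptic case and higher dimensions}, arXiv:2611.06694.

\bibitem{MMSV} L. Montoro, L. Muglia, B. Sciunzi, D. Vuono, \emph{Regularity and symmetry results for the vectorial $p$-Laplacian}, Nonlinear Anal. 251 (2025).

\bibitem{SSV} B. Sciunzi, G. Spadaro, D. Vuono, \emph{Global second order optimal regularity for the vectorial $p$-Laplacian}, arXiv preprint, February 2025.

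\bibitem{Tol} P. Tolksdorf, \emph{Everywhere-regularity for some quasilinear systems with a lack of ellipticity}, Ann. Mat. Pura Appl. 134 (1983).

\bibitem{Uh} K. Uhlenbeck, \emph{Regularity for a class of non-linear elliptic systems}, Acta Math. 138 (1977).

\end{thebibliography}

\end{document}
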